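\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{Fourier Series for Singular Measures: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42A16; Secondary 42C15, 41A65}

\begin{abstract}
We give a short real-variable proof that the Kaczmarz algorithm expands every $f\in L^2(\mu)$ in a norm-convergent series $\sum_{n=0}^{\infty}c_ne^{2\pi inx}$ with $\sum_{n=0}^\infty|c_n|^2=\|f\|^2$ whenever $\mu$ is a singular Borel probability measure on $[0,1)$. The proof tests the limiting error of the algorithm on characteristic functions of intervals, and it uses no complex function theory.
\end{abstract}
\maketitle

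\section{Introduction}

A Borel probability measure $\mu$ on $[0,1)$ is singular if it gives full mass to a set of Lebesgue measure zero. For such a measure, $L^2(\mu)$ may or may not have an orthonormal basis of exponentials: Jorgensen and Pedersen \cite{JP98} found one for the quaternary Cantor measure and ruled one out for the ternary Cantor measure.

In \cite{HW17}, Herr and Weber showed that Fourier expansions exist nonetheless for every singular $\mu$, with coefficients supplied by the Kaczmarz algorithm. They obtain completeness of the exponentials from the F.~and M.~Riesz theorem, and convergence from the characterization of effective stationary sequences due to Kwapie\'n and Mycielski \cite{KM01}. They also explain how the expansion follows from the work of Clark \cite{Cla72} and Poltoratski\u{\i} \cite{Pol93} on the normalized Cauchy transform. Both routes rest on the boundary behavior of analytic functions in the disk.

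The purpose of this paper is to prove the theorem directly from the definition of a singular measure. We show that the limiting error of the algorithm for one particular function is at most a constant times the square root of the total length of any family of intervals carrying $\mu$. That error is therefore zero, and a shift identity passes this conclusion to every function. Apart from elementary Hilbert space geometry and measure theory, we need only the density of the trigonometric polynomials in $L^2(\mu)$. Sections \ref{S:inner} and \ref{S:comm} compare the argument with earlier work.

\subsection{Effective Sequences}
Fix unit vectors $\{\varphi_n\}_{n=0}^{\infty}$ in a Hilbert space $\mathbb{H}$, with inner product linear in the first variable. The algorithm of Kaczmarz \cite{Kac37} assigns to each $x\in\mathbb{H}$ the approximations
\begin{equation}\label{E:alg}
x_{-1}=0,\qquad x_n=x_{n-1}+\langle x-x_{n-1},\varphi_n\rangle\varphi_n\quad(n\geq0).
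\end{equation}

\begin{definition}
We call $\{\varphi_n\}_{n=0}^{\infty}$ \textit{effective} if $\|x-x_n\|\to0$ for every $x\in\mathbb{H}$.
\end{definition}

Since $x_n$ lies in the span of $\varphi_0,\ldots,\varphi_n$, an effective sequence is automatically linearly dense. Let $P_nx=x-\langle x,\varphi_n\rangle\varphi_n$ be the orthogonal projection onto $\varphi_n^\perp$, and define
\begin{equation}\label{E:g}
g_0=\varphi_0,\qquad g_n=\varphi_n-\sum_{k=0}^{n-1}\langle\varphi_n,\varphi_k\rangle g_k\quad(n\geq1).
\end{equation}
The following identities are standard \cite{KM01,HS05}; we include their verification.

\begin{lemma}\label{L:basic}
For $x\in\mathbb{H}$ and $n\geq0$,
\[
x-x_n=P_n\cdots P_0x,\qquad
x_n=\sum_{k=0}^{n}\langle x,g_k\rangle\varphi_k,\qquad
\|x\|^2=\|x-x_n\|^2+\sum_{k=0}^{n}|\langle x,g_k\rangle|^2.
\]
\end{lemma}

\begin{proof}
Put $c_n=\langle x-x_{n-1},\varphi_n\rangle$. By \eqref{E:alg}, we have $x-x_n=P_n(x-x_{n-1})$ and $x_n=\sum_{k\leq n}c_k\varphi_k$, and the Pythagorean theorem gives $\|x-x_{n-1}\|^2=\|x-x_n\|^2+|c_n|^2$. All three identities follow once we know that $c_n=\langle x,g_n\rangle$. This holds by induction, since
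\[
c_n=\langle x,\varphi_n\rangle-\sum_{k=0}^{n-1}\langle x,g_k\rangle\langle\varphi_k,\varphi_n\rangle=\langle x,g_n\rangle.\qedhere
\]
\end{proof}

\section{Main Results}

We now take $\mathbb{H}=L^2(\mu)$ and $\varphi_n=e_n$, where $e_k(x)=e^{2\pi ikx}$ for $k\in\mathbb{Z}$. In particular, $e_0$ is the constant function $1$. The result to be proved is Theorem 1 of \cite{HW17}:

\begin{theorem}\label{T:main}
Let $\mu$ be a singular Borel probability measure on $[0,1)$. Then $\{e_n\}_{n=0}^{\infty}$ is effective in $L^2(\mu)$. For every $f\in L^2(\mu)$, the coefficients $c_n=\int_0^1f\,\overline{g_n}\,d\mu$, with $g_n$ given by \eqref{E:g}, satisfy
\[
f=\sum_{n=0}^{\infty}c_ne_n\qquad\text{and}\qquad\|f\|^2=\sum_{n=0}^{\infty}|c_n|^2,
\]
where the first series converges in the norm of $L^2(\mu)$.
\end{theorem}

We prepare for the proof with two lemmas. They concern the error that remains when the algorithm is started at $e_1$ instead of $e_0$. Set $R_n=P_n\cdots P_1$, and define
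\[
N(f)=\lim_{n\to\infty}\|R_nf\|,\qquad [f,h]=\lim_{n\to\infty}\langle R_nf,R_nh\rangle.
\]
The first limit exists because $\|R_nf\|$ is nonincreasing, and the second then exists by polarization. Thus $N$ is a seminorm with $N(f)\leq\|f\|$, and $[\cdot,\cdot]$ is a bounded Hermitian form with $[f,f]=N(f)^2$.

\begin{lemma}\label{L:shift}
For every $f\in L^2(\mu)$,
\begin{equation}\label{E:shift}
N(e_1f)=N(P_0f)=N\bigl(f-\langle f,e_0\rangle e_0\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $\langle e_1f,e_{k+1}\rangle=\langle f,e_k\rangle$, we have $P_{k+1}(e_1f)=e_1P_kf$ for all $k\geq0$. Hence $R_{n+1}(e_1f)=e_1R_nP_0f$. Take norms and let $n\to\infty$.
\end{proof}

Singularity is used only in the next lemma. We write $|I|$ for the length of an interval $I$.

\begin{lemma}\label{L:key}
If $\mu$ is singular, then $N(e_0)=0$.
\end{lemma}

\begin{proof}
For Borel sets $E\subset[0,1)$, define
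\[
\nu(E)=2\operatorname{Re}\,[\chi_E,e_0]-\mu(E)N(e_0)^2.
\]
Because $[\,\cdot\,,e_0]$ is a bounded linear functional on $L^2(\mu)$, the set function $\nu$ is countably additive and vanishes on $\mu$-null sets. Its total mass is $\nu([0,1))=N(e_0)^2$. We claim that
\begin{equation}\label{E:length}
\nu(I)\leq2\pi|I|\qquad\text{for every interval }I\subset[0,1).
\end{equation}

We may assume that $\mu(I)>0$. Applying \eqref{E:shift} to $\chi_I$ and expanding the square gives
\begin{equation}\label{E:square}
N(e_1\chi_I)^2=N\bigl(\chi_I-\mu(I)e_0\bigr)^2=N(\chi_I)^2-\mu(I)\nu(I).
\end{equation}
On $I$, the function $e_1$ differs by at most $\pi|I|$ from its value $\omega$ at the midpoint of $I$. Since $|\omega|=1$, we have $N(\chi_I)=N(\omega\chi_I)$, and so
\[
\bigl|N(\chi_I)-N(e_1\chi_I)\bigr|\leq\|(\omega-e_1)\chi_I\|\leq\pi|I|\sqrt{\mu(I)}.
\]
Also, $N(\chi_I)+N(e_1\chi_I)\leq2\sqrt{\mu(I)}$. Multiplying these two bounds and using \eqref{E:square}, we obtain $\mu(I)\nu(I)\leq2\pi|I|\mu(I)$, which proves \eqref{E:length}.

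Now let $\varepsilon>0$. The measure $\mu$ is carried by a Lebesgue null set, and hence by an open subset of $\mathbb{R}$ of Lebesgue measure less than $\varepsilon$. Intersecting its components with $[0,1)$, we get countably many disjoint intervals $I_j$ with $\mu(\bigcup_jI_j)=1$ and $\sum_j|I_j|<\varepsilon$. Therefore,
\[
N(e_0)^2=\nu([0,1))=\sum_j\nu(I_j)\leq2\pi\varepsilon.
\]
As $\varepsilon$ is arbitrary, $N(e_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:key}, subtracting a multiple of $e_0$ from a function does not change the value of $N$. Thus \eqref{E:shift} becomes $N(e_1f)=N(f)$, and it follows that $N(e_k)=N(e_0)=0$ for every $k\in\mathbb{Z}$. So $N$ vanishes on the trigonometric polynomials. These are dense in $L^2(\mu)$, as they are for any finite Borel measure on the circle $\mathbb{R}/\mathbb{Z}$. Since $N$ is continuous, it vanishes identically.

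Let $f\in L^2(\mu)$, and let $f_n$ be its Kaczmarz approximations. By the first identity of Lemma \ref{L:basic},
\[
\|f-f_n\|=\|R_nP_0f\|\longrightarrow N(P_0f)=0,
\]
so $\{e_n\}_{n=0}^{\infty}$ is effective. Letting $n\to\infty$ in the other two identities yields the expansion of $f$ and Parseval's identity.
\end{proof}

\begin{remark*}
The completeness of $\{e_n\}_{n=0}^{\infty}$ comes out as a conclusion, which is why the F.~and M.~Riesz theorem is not needed. The coefficient formula and the sampling theorem that \cite{HW17} deduces from Theorem \ref{T:main} therefore also have proofs free of complex function theory.
\end{remark*}

\subsection{Connection to Inner Functions}\label{S:inner}
The earlier proofs known to us pass through the analytic function $b$ on the unit disk determined by
\[
\frac{1}{1-b(z)}=\int_0^1\frac{d\mu(x)}{1-ze^{-2\pi ix}}.
\]
The Poisson integral of $\mu$ equals $(1-|b|^2)/|1-b|^2$. For singular $\mu$, Fatou's theorem shows that this has radial limit zero almost everywhere, so that $b$ is inner. A further argument must then turn this into convergence of the algorithm. Kwapie\'n and Mycielski \cite{KM01} work with the Taylor coefficients of $b$, and Haller and Szwarc \cite{HS05} use a partial isometry criterion for an infinite triangular matrix. The route through \cite{Cla72,Pol93} uses the model space $H^2\ominus bH^2$, which is also the setting of the later studies \cite{AG19,BHJ26}. In the proof above, the estimate \eqref{E:length} takes the place of all of this, and $b$ never appears.

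\subsection{Connection to Commutators}\label{S:comm}
The ideas behind our argument have antecedents in operator theory, although none of the results mentioned here is used in the proof. Let $U$ denote multiplication by $e_1$, and write $[f,h]=\langle Af,h\rangle$. Since $R_n=U^n(P_0U^*)^n$, the operator $A$ is the asymptotic limit of the contraction $P_0U^*$, a construction familiar from the theory of Sz.-Nagy and Foia\c{s} \cite{SF70}. The related operator $P_0U$ generates the sequence $\{g_n\}$; see \cite{BHJ26}. Treil and Liaw \cite{TL20} study the asymptotic stability of contractive trace class perturbations of singular unitary operators in general, by means of characteristic functions.

In this notation, Lemma \ref{L:shift} says that
\[
A-U^*AU=A-P_0AP_0.
\]
The left side is a commutator with $U$, while the right side has rank at most two and trace $N(e_0)^2$. Lemma \ref{L:key} is thus an instance of the known principle that a finite rank commutator with a singular unitary operator has trace zero. Kapustin \cite[Theorem 6.1]{Kap10} has a pointwise form of this principle, whose rank two case is recalled in \cite{BK15}. Cutting a singular spectrum into intervals of small total length to obtain a trace estimate is likewise an established device, found in the work of Carey and Pincus \cite{CP76} and Voiculescu \cite{Voi79}. What we believe to be new is the observation that Theorem \ref{T:main} reduces to this principle, and that the case required follows from the scalar identity \eqref{E:square}.

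\end{document}
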